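\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newtheorem*{maintheorem*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oH}{\overline{H}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rk}{rk}
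\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Integral cohomology rings of real toric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park expressed the cohomology ring of a real toric space $M^\R(K,\Lambda)$ through induced subcomplexes of $K$, assuming that $2$ is a unit in the coefficient ring. We determine what becomes of their formula without this assumption, for every simplicial complex $K$ and every matrix $\Lambda$. Over $\Z$, it gives the cohomology ring modulo the elements of order two, up to an explicit power of $2$, and this power is optimal. When $K$ is Cohen--Macaulay and $\Lambda$ is a characteristic matrix of minimal rank, there is no error, and we obtain the whole integral cohomology ring. This proves a conjecture of Fan. We also show that the $\Z_2$-cohomology of a real toric space can be smaller than the corresponding torsion product.
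\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The cohomology ring of a smooth complete toric variety is the quotient of a Stanley--Reisner ring by linear forms \cite{Danilov}, and so is that of a quasitoric manifold \cite{DJ}. For their real analogues, real toric manifolds and small covers, this description survives with $\Z_2$-coefficients \cite{Jurkiewicz,DJ}. The rational cohomology is governed instead by the topology of certain induced subcomplexes, as Suciu and Trevisan discovered \cite{ST}. The integral cohomology has to account for both descriptions.

These manifolds belong to the following class of spaces. Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, possibly with ghost vertices. The group $\Z_2^m$ acts by sign changes on the \emph{real moment-angle complex}
\[
\RZ_K=\bigl\{y\in[-1,1]^m \bigm| \{i : |y_i|<1\}\in K\bigr\}.
\]
For a surjective linear map $\Lambda\colon\Z_2^m\to\Z_2^q$ with columns $\lambda_1,\dots,\lambda_m$, the quotient $M=M^\R(K,\Lambda)=\RZ_K/\ker\Lambda$ is called a \emph{real toric space}. The action of $\ker\Lambda$ is free exactly when the columns indexed by each face of $K$ are linearly independent, and then $\Lambda$ is called \emph{non-singular}. We do not assume this in general.

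We identify vectors in $\Z_2^m$ with subsets of $[m]$, and write $K_\omega$ for the subcomplex induced on $\omega$. Let $\cR_\omega=\widetilde C^{*-1}(K_\omega;\Z)$. Its basis consists of the exterior monomials $u_\sigma$, $\sigma\in K_\omega$, of degree $|\sigma|$, and its differential is $\delta u_\sigma=\sum_{i\in\omega}u_iu_\sigma$, where monomials of non-faces are zero. For a commutative ring $R$ with unity, put
\[
\cR=\bigoplus_{\omega\in\row\Lambda}\cR_\omega,\qquad \cH^*(R)=H(\cR\otimes R)=\bigoplus_{\omega\in\row\Lambda}\tH^{*-1}(K_\omega;R).
\]
For $u_\sigma\in\cR_\omega$ and $u_\tau\in\cR_{\omega'}$, define $u_\sigma*u_\tau\in\cR_{\omega+\omega'}$ to be $u_\sigma u_\tau$ if $\sigma\cup\tau$ is disjoint from $\omega\cap\omega'$, and zero otherwise. This is the product induced by the simplicial map from $K_{\omega+\omega'}$ to the join $K_\omega\star K_{\omega'}$.

\begin{theorem}[{Choi--Park \cite[Main Theorem]{CP}}]\label{thm:CP}
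If $2$ is a unit in $R$, then $H^*(M;R)\cong\cH^*(R)$ as $(\Z\oplus\row\Lambda)$-graded $R$-algebras.
\end{theorem}

Over $\Z$ this fails already for $\R P^2$. For $M=\RZ_K$ the integral ring was computed by Cai \cite{Cai}. Further results are known when $\Lambda$ is non-singular. Franz \cite{Franz} and Fan \cite{Fan} constructed differential graded algebras whose cohomology is $H^*(M;R)$; see also \cite{LLX} for an algorithm in the projective case. Closed formulas were obtained for $q=\dim K+1$. Cai and Choi \cite{CC} computed the integral cohomology groups when $K$ is pure shellable. When $K$ is a PL sphere, Fan \cite{Fan} proved that $H^*(M;\Z)$ modulo the elements of order two is the ring $\cH^*(\Z)$, and he described the full integral ring. He conjectured that these results hold for all complexes which are Cohen--Macaulay over $\Z_2$ \cite[Conjecture~2.14]{Fan}.

In this paper we extend Theorem~\ref{thm:CP} to all $K$, $\Lambda$ and $R$. Let $\cC$ be the integral cellular cochain algebra of $M$ described in Section~\ref{sec:cochains}. Its \emph{d\'ecalage} is the subalgebra $\eta\cC$ given by
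\[
(\eta\cC)^p=\{a\in2^p\cC^p\mid da\in2^{p+1}\cC^{p+1}\},
\]
and we put $\oH^*(M;R)=H(\eta\cC\otimes R)$. Write $A[2]$ for the subgroup of elements killed by $2$ in an abelian group $A$. As we recall in Lemma~\ref{lem:eta}, there are ring isomorphisms
\begin{equation}\label{eqn:eta}
\oH^*(M;R)\cong
\begin{cases}
H^*(M;R)&\text{if $2$ is a unit in $R$},\\
H^*(M;\Z)/H^*(M;\Z)[2]&\text{if }R=\Z,\\
H\bigl(H^*(M;\Z_2),Sq^1\bigr)&\text{if }R=\Z_2.
\end{cases}
\end{equation}

Let $\rk\sigma$ be the rank of $\{\lambda_i\mid i\in\sigma\}$. We define two non-negative integers
\begin{align*}
c&=\max\{|\sigma|-\rk\sigma\mid\sigma\in K\},\\
r&=\max\{q-\rk\sigma-p\mid\sigma\in K,\ \tH^{p-1}(\lk\sigma;\Z_2)\ne0\}.
\end{align*}
Thus $c=0$ means that $\Lambda$ is non-singular. In that case
\[
r=q-\depth\Z_2[K]
\]
by Hochster's formula for local cohomology \cite[Chapter~II]{Stanley}, where $\Z_2[K]$ is the Stanley--Reisner ring in the variables $x_1,\dots,x_m$. In particular, $r=c=0$ if and only if $\Lambda$ is non-singular, $K$ is Cohen--Macaulay over $\Z_2$, and $q=\dim K+1$.

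Finally, let $S$ be the quotient of $\Z_2[K]$ by the linear forms $\sum_{i\in\omega}x_i$, $\omega\in\row\Lambda$, and let $\rho\colon\cR\to S$ be the additive map $u_\sigma\mapsto x_\sigma=\prod_{i\in\sigma}x_i$. Following Fan, for $a=\sum a_\sigma u_\sigma\in\cR_\omega$ and $b=\sum b_\tau u_\tau\in\cR_{\omega'}$ we put
\[
E(a,b)=\sum_{k\in\omega\cap\omega'}\ \sum_{\substack{\min(\sigma\cap\omega')=k\\ \min(\tau\cap\omega)=k}}a_\sigma b_\tau\,x_k\,x_{\sigma\setminus k}\,x_{\tau\setminus k}\in S.
\]

\begin{maintheorem*}
Let $M=M^\R(K,\Lambda)$ be any real toric space.
\begin{enumerate}
\item For every commutative ring $R$, there are graded $R$-linear maps $\Phi\colon\cH^*(R)\to\oH^*(M;R)$ and $\Psi\colon\oH^*(M;R)\to\cH^*(R)$ such that
\[
\Psi\Phi=2^{r+c},\qquad\Phi\Psi=2^{r+c},\qquad\Phi(\alpha)\Phi(\beta)=2^c\,\Phi(\alpha*\beta).
\]
\item If $r=c=0$, then $\Phi$ is an isomorphism of $R$-algebras for every $R$. Moreover, $\rho$ is surjective, and there is a graded ring isomorphism
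\[
H^*(M;\Z)\cong\ker\delta\,/\,\delta(\ker\rho).
\]
Here the product of cocycles $a\in\cR_\omega$ and $b\in\cR_{\omega'}$ is the class of $a*b+\delta e$, for any $e\in\cR$ with $\rho(e)=E(a,b)$.
\item The exponent in \textup{(1)} is optimal for all $r,c\ge0$. There is a pair $(K,\Lambda)$ with these invariants such that $\cH^*(\Z)$ is torsion-free while $H^*(M;\Z)$ has an element of order $2^{r+c+1}$. For $c=0$, one can take $M$ to be a closed smooth manifold.
\end{enumerate}
\end{maintheorem*}

If $2$ is a unit, then $2^{-c}\Phi$ is an algebra isomorphism, and we recover Theorem~\ref{thm:CP}. Part (2) proves Fan's conjecture, including its statement about the full ring. For $r+c>0$ we do not obtain a closed formula for the full integral ring. Part (3) shows that the isomorphism $\oH^*(M;\Z)\cong\cH^*(\Z)$ can fail as soon as $r+c>0$, and measures the worst failure.

The proof interpolates between $\cR$ and $\cC$ by a chain of lattices, and needs neither a shelling nor a manifold structure. It draws on several earlier ideas. That the differential of $M$ is twice that of $\cR$ is due to Cai and Choi \cite{CC}. The d\'ecalage comes from crystalline cohomology; see \cite[\S8]{BO} and \cite[\S6]{BMS}. Our lattices are an integral version of the filtration of a group ring used by Bihan, Franz, McCrory and van Hamel \cite{BFMH}, and they are analogous to the powers of the fundamental ideal of a Witt ring \cite{Jacobson}.

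After the preparations of Section~\ref{sec:cochains}, the three parts are proved as Theorems~\ref{thm:comparison}, \ref{thm:CM} and~\ref{thm:optimal}. In Section~\ref{subsec:local} we show that, for non-singular $\Lambda$, the condition $r=0$ is also necessary for $\Phi$ to be bijective once local coefficients are included. In Section~\ref{subsec:mod2} we give a counterexample to a formula for $H^*(M;\Z_2)$ stated in \cite{Franz}.

\section{Cochain algebra of a real toric space}\label{sec:cochains}
Put $G=\Z_2^q$ and $V=\row\Lambda$. We regard $\omega\in V$ also as the linear form on $G$ which equals $1$ on $\lambda_i$ exactly when $i\in\omega$, and we put $\chi_\omega=(-1)^\omega$. For $\sigma\in K$, let $G_\sigma$ be the span of $\{\lambda_i\mid i\in\sigma\}$. The dual space of $G/G_\sigma$ is
\[
V_\sigma=\{\omega\in V\mid\omega\cap\sigma=\varnothing\}.
\]
Let $\Fun(X)$ denote the ring of functions $X\to\Z$, and let $\Z[V_\sigma]$ be the span of the characters $\chi_\omega$, $\omega\in V_\sigma$. Then $\Z[V_\sigma]\subseteq\Fun(G/G_\sigma)\subseteq\Fun(G)$.

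The orbit space $Q=\RZ_K\cap[0,1]^m$ is a cubical complex with one cell $e_{\sigma,\tau}$ for each pair $\sigma\subseteq\tau\in K$. On this cell $y_i=0$ for $i\in\sigma$, $0<y_i<1$ for $i\in\tau\setminus\sigma$, and $y_i=1$ otherwise. As in \cite{DJ}, the space $M$ is the quotient of $Q\times G$ in which $(y,g)\sim(y,g')$ when $y\in e_{\sigma,\tau}$ and $g-g'\in G_\sigma$. This gives a cell structure on $M$ for every $\Lambda$.

The cochain algebra of $[0,1]$ has a basis $z,t,u$ dual to the vertex $0$, the vertex $1$ and the edge. We have
\[
z^2=z,\quad t^2=t,\quad zu=ut=u,\quad z+t=1,\quad dt=u=-dz,
\]
and the other products of basis elements vanish. The algebra $C^*(Q)$ is the quotient of the $m$-th tensor power with basis $e^*_{\sigma,\tau}=z_\sigma u_{\tau\setminus\sigma}t_{[m]\setminus\tau}$, $\sigma\subseteq\tau\in K$.

By a \emph{system} $F$ we mean a family of abelian groups $F(\sigma)$, $\sigma\in K$, with compatible maps $F(\sigma)\to F(\sigma')$ for $\sigma'\subseteq\sigma$. It defines a complex $C^*(F)=\bigoplus e^*_{\sigma,\tau}\otimes F(\sigma)$ with
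\[
d(e^*_{\sigma,\tau}\otimes f)=\sum_{i\notin\tau}\pm e^*_{\sigma,\tau\cup i}\otimes f+\sum_{i\in\sigma}\pm e^*_{\sigma\setminus i,\tau}\otimes f,
\]
the signs being those of $C^*(Q)$. The functor $F\mapsto C^*(F)$ is exact. The systems $\Z[V_\sigma]$ and $\Fun(G/G_\sigma)$ give differential graded subalgebras
\[
\cK\subseteq\cC\subseteq C^*(Q)\otimes\Fun(G),
\]
respectively.

\begin{lemma}\label{lem:cellular}
For every $R$, there is an $R$-algebra isomorphism $H(\cC\otimes R)\cong H^*(M;R)$.
\end{lemma}
\begin{proof}
The quotient map $Q\times G\to M$ identifies the cellular cochains of $M$ with $\cC$. The product on $C^*(Q)$ is induced by the cellular map $Q\to Q\times Q$ given in each coordinate by $y\mapsto(\max(0,2y-1),\min(2y,1))$. This map and its linear homotopy to the diagonal preserve the conditions $y_i=0$ and $y_i=1$. Hence they descend to $M$, and the product on $\cC$ induces the cup product.
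\end{proof}

Define $\pi\colon\cK\to\cR$ by sending $e^*_{\sigma,\tau}\otimes\chi_\omega$ to $u_\tau\in\cR_\omega$ if $\sigma=\varnothing$ and $\tau\subseteq\omega$, and to zero otherwise.

\begin{lemma}\label{lem:K}
The map $\pi$ is a cochain homotopy equivalence, and it induces an $R$-algebra isomorphism $H(\cK\otimes R)\cong\cH^*(R)$.
\end{lemma}
\begin{proof}
Let $Q_\omega=\{y\in Q\mid y_i=0\text{ for some }i\in\omega\}$. Then
\[
\cK=\bigoplus_{\omega\in V}C^*(Q,Q_\omega)\otimes\chi_\omega.
\]
On the summand of $\omega$, the map $\pi$ is the restriction to the subcomplex where $y_i=1$ for all $i\notin\omega$. Raising these coordinates to $1$ is a deformation retraction of the pair $(Q,Q_\omega)$, so $\pi$ is a homotopy equivalence.

The cochain map $j$ sending $u_\tau\in\cR_\omega$ to $u_\tau t_{\omega\setminus\tau}\otimes\chi_\omega$ is a section of $\pi$. On the summand of $\omega+\omega'$, the map $\pi$ sets $t_i=1$ and $u_i=0$ for $i\in\omega\cap\omega'$. Therefore $\pi(j(a)j(b))=a*b$ for $a\in\cR_\omega$ and $b\in\cR_{\omega'}$.
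\end{proof}

The next lemma is standard; compare \cite[\S6]{BMS}.

\begin{lemma}\label{lem:eta}
The ring isomorphisms \eqref{eqn:eta} hold. For $R=\Z$, the class of a cocycle $2^pa\in(\eta\cC)^p$ corresponds to the class of $a$.
\end{lemma}
\begin{proof}
The first case follows from $(\eta\cC)[\frac12]=\cC[\frac12]$. The cocycles of $(\eta\cC)^p$ are the elements $2^pa$ with $a\in\cC^p$ a cocycle, and $2^pa$ is a coboundary of $\eta\cC$ if and only if $2a$ is a coboundary of $\cC$. This proves the second case. Finally, $2^pa\mapsto[a\bmod2]$ is a map of differential graded algebras $\eta\cC\otimes\Z_2\to(H^*(M;\Z_2),Sq^1)$. As a complex, $\cC$ is a direct sum of complexes of the forms $\Z$ and $\Z\xrightarrow{n}\Z$. For $\Z$ and for even $n$ the map is an isomorphism, and for odd $n$ both sides are acyclic.
\end{proof}

\section{Cohomology ring with arbitrary coefficients}\label{sec:comparison}
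For $k\in\Z$, consider the system and the complex
\[
L_k(\sigma)=\Fun(G/G_\sigma)\cap2^{-k}\Z[V_\sigma],\qquad\cL_k=C^*(L_k)=\cC\cap2^{-k}\cK.
\]
Clearly $2L_k\subseteq L_{k-1}\subseteq L_k$ and $L_kL_l\subseteq L_{k+l}$. Let $\wedge^k$ denote the system of $\Z_2$-vector spaces $\sigma\mapsto\wedge^kV_\sigma$, which is zero for $k<0$.

\begin{lemma}\label{lem:graded}
We have $\cL_k=2^{-k}\cK$ for $k\le0$ and $\cL_k=\cC$ for $k\ge q$. The system $L_k/L_{k-1}$ has a finite filtration with quotients $\wedge^j$, $j\ge k$. The system $L_k/2L_{k+1}$ has a finite filtration with quotients $\wedge^j$, $j\le k$.
\end{lemma}
\begin{proof}
Put $s_\omega=(1-\chi_\omega)/2$, which lies in $L_1(\sigma)$ for $\omega\in V_\sigma$. Fix a basis of $V_\sigma$, and write $s_I=\prod_{\omega\in I}s_\omega$ for a subset $I$ of this basis. The $s_I$ form a basis of $\Fun(G/G_\sigma)$, and the $2^{|I|}s_I$ form a basis of $\Z[V_\sigma]$. Hence
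\begin{equation}\label{eqn:basis}
L_k(\sigma)=\bigoplus_I\Z\cdot2^{\max(|I|-k,\,0)}s_I.
\end{equation}
This proves the first assertion. It also shows that
\[
\gr_k(\sigma)=L_k(\sigma)/(L_{k-1}(\sigma)+2L_{k+1}(\sigma))
\]
is a $\Z_2$-vector space with basis $\{s_I\mid|I|=k\}$. The identities
\[
s_{\omega+\omega'}=s_\omega+s_{\omega'}-2s_\omega s_{\omega'},\qquad s_\omega^2=s_\omega
\]
show that $\omega\mapsto s_\omega$ is a linear map $V_\sigma\to\gr_1(\sigma)$ and that $s_\omega^2$ vanishes in $\gr_2(\sigma)$. We obtain an isomorphism of systems $\wedge^k\cong\gr_k$, independent of the chosen bases.

Filter $L_k/L_{k-1}$ by the images of $2^{j-k}L_j$ for $j\ge k$, and filter $L_k/2L_{k+1}$ by the images of $L_j$ for $j\le k$. By \eqref{eqn:basis}, multiplication by $2^{j-k}$ in the first case, and the inclusion in the second, identifies $\gr_j$ with the $j$th successive quotient.
\end{proof}

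The invariants $r$ and $c$ enter through the following vanishing result.

\begin{lemma}\label{lem:vanishing}
$H^p(C^*(\wedge^k))=0$ unless $p-c\le k\le p+r$.
\end{lemma}
\begin{proof}
First filter $C^*(\wedge^k)$ by $|\sigma|$. The successive quotients are direct sums of the complexes $\widetilde C^{*-1}(\lk\sigma;\Z_2)\otimes\wedge^kV_\sigma$. If one of these has cohomology in degree $p$, then $\tH^{p-1}(\lk\sigma;\Z_2)\ne0$ and
\[
k\le\dim V_\sigma=q-\rk\sigma\le p+r.
\]

For the other inequality we introduce an auxiliary complex. Let $U$ be a finite $\Z_2$-vector space with a finite family of linear forms $(\lambda_i)_{i\in\tau}$. Its \emph{nullity} $\nu$ is $|\tau|$ minus the rank of the family. Put $U_\sigma=\bigcap_{i\in\sigma}\ker\lambda_i$, and let
\[
T^k(U,\tau)=\bigoplus_{\sigma\subseteq\tau}\wedge^kU_\sigma,
\]
where the summand of $\sigma$ has degree $|\tau\setminus\sigma|$ and the differential is the sum of the inclusions $\wedge^kU_\sigma\to\wedge^kU_{\sigma\setminus i}$. If we filter $C^*(\wedge^k)$ by $|\tau|$, the successive quotients are direct sums of the complexes $T^k(V,\tau)$, $\tau\in K$, whose nullities are at most $c$. So it suffices to prove that
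\[
H^p(T^k(U,\tau))=0\quad\text{for }p>k+\nu.
\]

We use induction on $|\tau|$, the case $\tau=\varnothing$ being clear. Choose $i\in\tau$, and put $\tau'=\tau\setminus i$ and $U'=\ker\lambda_i$. The inclusion $T^k(U',\tau')\subseteq T^k(U,\tau')$ has mapping cone $T^k(U,\tau)$, up to a shift. Thus there is a long exact sequence
\begin{multline}\label{eqn:les}
\cdots\to H^{p-1}(T^k(U,\tau'))\to H^p(T^k(U,\tau))\\
\to H^p(T^k(U',\tau'))\to H^p(T^k(U,\tau'))\to\cdots.
\end{multline}
If $\lambda_i=0$, the inclusion is an equality and $T^k(U,\tau)$ is acyclic. Otherwise $(U',\tau')$ has nullity $\nu$, and there are two cases.

If $\lambda_i$ lies in the span of the other forms, then $(U,\tau')$ has nullity $\nu-1$. By induction, both neighbours of $H^p(T^k(U,\tau))$ in \eqref{eqn:les} vanish for $p>k+\nu$.

If not, then $\lambda_i$ is nonzero on $U_\sigma$ for every $\sigma\subseteq\tau'$. Contraction with $\lambda_i$ gives exact sequences
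\[
0\to\wedge^kU'_\sigma\to\wedge^kU_\sigma\to\wedge^{k-1}U'_\sigma\to0.
\]
Hence $H^p(T^k(U,\tau))\cong H^{p-1}(T^{k-1}(U',\tau'))$, and induction applies again.
\end{proof}

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item The map $H^p(\cL_k)\to H^p(\cC)$ is injective for $k\ge p+r-1$ and bijective for $k\ge p+r$.
\item For $k\le p-c-1$, the map $2\colon H^p(\cL_{k+1})\to H^p(\cL_k)$ is surjective and the map $2^k\colon H^p(\cL_k)\to H^p(\cK)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:graded} and~\ref{lem:vanishing}, we have $H^p(\cC/\cL_k)=0$ for $k\ge p+r$, which gives (1). Likewise $H^p(\cL_k/2\cL_{k+1})=0$ for $k\le p-c-1$. So $2\colon H^p(\cL_{k+1})\to H^p(\cL_k)$ is surjective for $k\le p-c-1$ and bijective for $k\le p-c-2$. For $k>0$ the last map in (2) is a composite of such bijections, and for $k\le0$ it comes from an isomorphism of complexes.
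\end{proof}

Now consider the complexes
\[
\cD_j=\eta\cC\cap2^{-j}\cK\qquad(j\in\Z).
\]

\begin{theorem}\label{thm:comparison}
The inclusions $\cD_{-c}\subseteq2^c\cK$ and $\cD_r\subseteq\eta\cC$ are cochain homotopy equivalences. Consequently, part \textup{(1)} of the Main Theorem holds.
\end{theorem}
\begin{proof}
We have $2^p\cC\cap2^{-j}\cK=2^p\cL_{p+j}$. Hence the cocycles of degree $p$ in $\cD_j$ are the elements $2^pa$ with $a$ a cocycle of $\cL_{p+j}$. Such an element is a coboundary of $\cD_j$ if and only if $2a$ is a coboundary of $\cL_{p+j-1}$. Thus $[2^pa]\mapsto[2a]$ is an isomorphism
\begin{equation}\label{eqn:image}
H^p(\cD_j)\cong\im\bigl(2\colon H^p(\cL_{p+j})\to H^p(\cL_{p+j-1})\bigr).
\end{equation}
The same rule identifies $H^p(\eta\cC)$ with $2H^p(\cC)$. For $j=r$, Lemma~\ref{lem:stable}(1) shows that the right side of \eqref{eqn:image} maps bijectively onto $2H^p(\cC)$. For $j=-c$, Lemma~\ref{lem:stable}(2) shows that it is all of $H^p(\cL_{p-c-1})$, and that multiplication by $2^{p-1}$ maps it bijectively onto $H^p(2^c\cK)$. So both inclusions are quasi-isomorphisms. They are homotopy equivalences because all the complexes are bounded and free over $\Z$.

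Identify $\cH^*(R)$ with $H(\cK\otimes R)$ by Lemma~\ref{lem:K}. We define $\Phi$ and $\Psi$ by applying $H(-\otimes R)$ to the diagrams
\[
\cK\xleftarrow[\simeq]{\ 2^{-c}\ }\cD_{-c}\hookrightarrow\eta\cC,\qquad\qquad
\eta\cC\xleftarrow[\simeq]{\quad}\cD_r\xrightarrow{\ 2^r\ }\cK.
\]
The inclusion $\cD_{-c}\subseteq\cD_r$ shows that $\Psi\Phi=2^{r+c}$, and the inclusion $2^{r+c}\cD_r\subseteq\cD_{-c}$ shows that $\Phi\Psi=2^{r+c}$. Finally, $\cD_{-c}$ is closed under multiplication, and $2^{-c}(ab)=2^c(2^{-c}a)(2^{-c}b)$. This gives the product formula.
\end{proof}

The group $G$ acts on all these complexes by translation of functions, and $g\in G$ acts on the summand of $\omega$ in $\cK$ as $\chi_\omega(g)$. The maps $\Phi$ and $\Psi$ are equivariant. When $2$ is a unit, this accounts for the $\row\Lambda$-grading in Theorem~\ref{thm:CP}.

\begin{corollary}\label{cor:torsion}
Write the $2$-primary torsion of $H^p(M;\Z)$ as $\bigoplus_i\Z_{2^{a_i}}$ and that of $\cH^p(\Z)$ as $\bigoplus_i\Z_{2^{b_i}}$, where both sequences are non-increasing and are continued by zeros. Then
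\[
\bigl|\max(a_i-1,0)-b_i\bigr|\le r+c\quad\text{for all }i.
\]
\end{corollary}
\begin{proof}
Let $X$ and $Y$ be the $2$-primary torsion subgroups of $\oH^p(M;\Z)$ and $\cH^p(\Z)$. By Theorem~\ref{thm:comparison}, the group $2^{r+c}X$ is a subquotient of $Y$, and $2^{r+c}Y$ is a subquotient of $X$. The $i$th largest cyclic factor of a finite abelian $2$-group cannot grow on passing to a subquotient.
\end{proof}

For $r=c=0$ this is the shift of the torsion exponents found in \cite{CC} for shellable complexes. Choi and Park asked whether the $\Z_2$-cohomology ring of a small cover determines its rational cohomology ring. The corresponding statement for $\cH^*(\Z_2)$ is true.

\begin{corollary}
If $r=c=0$, then the ring $H^*(M;\Z_2)$ determines the ring $\bigoplus_{\omega\in\row\Lambda}\tH^{*-1}(K_\omega;\Z_2)$.
\end{corollary}
\begin{proof}
The ring $H^*(M;\Z_2)$ is generated in degree one \cite[Theorem~5.12]{DJ}, and $Sq^1$ is the derivation which squares the classes of degree one. Apply Theorem~\ref{thm:comparison} with $R=\Z_2$.
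\end{proof}

\section{Integral cohomology ring over a Cohen--Macaulay complex}\label{sec:CM}
In this section $\Lambda$ is non-singular. For a function $f$ on $G$, put $(T_if)(g)=f(g+\lambda_i)$. Let $\cA$ be the differential graded ring generated by $\Fun(G)$ in degree $0$ and by $x_1,\dots,x_m$ in degree $1$, subject to
\begin{gather*}
x_ix_j=-x_jx_i\ \ (i\ne j),\qquad x_\sigma=0\ \ (\sigma\notin K),\qquad fx_i=x_i\,T_if,\\
dx_i=2x_i^2,\qquad df=\sum_ix_i(f-T_if).
\end{gather*}
Additively, $\cA$ is the direct sum of the groups $x^n\Fun(G)$, where $x^n=x_1^{n_1}\cdots x_m^{n_m}$ runs over the monomials whose support is a face. The Leibniz rule gives
\begin{equation}\label{eqn:dA}
d(x^nf)=\sum_ix_ix^n\bigl(f-(-1)^{n_i}T_if\bigr).
\end{equation}

\begin{theorem}[{Franz \cite[Theorem~1.1]{Franz}}]\label{thm:Franz}
For every commutative ring $R$, there is a graded $R$-algebra isomorphism $H^*(M;R)\cong H(\cA\otimes R)$.
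\end{theorem}

Our $x_i$ is the element $-t_i$ of \cite{Franz}. Define $\varphi\colon\cR\to\cA$ by sending $u_\sigma\in\cR_\omega$ to $x_\sigma\chi_\omega$. Up to sign conventions, this is the map studied by Fan \cite[\S2]{Fan}. By \eqref{eqn:dA},
\[
d\varphi=2\varphi\delta.
\]
Hence $\varphi$ induces a homomorphism $\overline\varphi\colon\cH^*(\Z)\to H(\cA)/H(\cA)[2]$.

\begin{lemma}\label{lem:phi}
If $r=0$, then $\overline\varphi$ is bijective.
\end{lemma}
\begin{proof}
Let $\cB\subseteq\cA$ be the subcomplex spanned by the elements $x_\sigma f$ with $T_if=-f$ for all $i\in\sigma$. Filter $\cA$ and $\cB$ by the size of the support of $x^n$. Since $\Lambda$ is non-singular, $\Fun(G)$ is free over the group ring of $G_\sigma\cong\Z_2^\sigma$. By \eqref{eqn:dA}, the graded piece of $\cA$ with support $\sigma$ is therefore a direct sum of tensor products, over $i\in\sigma$, of the complexes
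\[
\Z[\Z_2]\xrightarrow{1+T_i}\Z[\Z_2]\xrightarrow{1-T_i}\Z[\Z_2]\xrightarrow{1+T_i}\cdots
\]
starting in degree one. Its cohomology is the corresponding piece of $\cB$. So $\cB\subseteq\cA$ is a quasi-isomorphism.

On the other hand, $\cB$ is the cellular cochain complex of $M$ for the coarser cell structure given by the faces of $[-1,1]^m$. Here $f(g)$ is the value of $x_\sigma f$ on the $g$-translate of the oriented cell $[-1,1]^\sigma\times\{1\}^{[m]\setminus\sigma}$. Subdivision gives a quasi-isomorphism $\sd\colon\cC\to\cB$. It kills $e^*_{\sigma,\tau}\otimes f$ for $\sigma\ne\varnothing$, and
\[
\sd(e^*_{\varnothing,\tau}\otimes f)=x_\tau\prod_{i\in\tau}(1-T_i)f.
\]
Taking $f=\chi_\omega$, we see that $\sd=2^p\varphi\pi$ on $\cK^p$.

By Theorem~\ref{thm:comparison}, each class of $\cH^p(\Z)$ has the form $[\pi a]$ for a cocycle $a\in\cD_0$, and its image under $\Phi$ is represented by $2^{-p}a$. Since $\sd(2^{-p}a)=\varphi(\pi a)$, the map $\overline\varphi$ is the composite of $\Phi$ with the isomorphism induced by $\sd$. For $r=0$, the map $\Phi$ is bijective.
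\end{proof}

Modulo $2$, we have $\cA\otimes\Z_2=\Z_2[K]\otimes\Fun(G)$, with
\begin{equation}\label{eqn:mod2}
d(x^nf)=\sum_ix_ix^n\,\partial_{\lambda_i}f,\qquad(\partial_\lambda f)(g)=f(g+\lambda)+f(g).
\end{equation}
The polynomial functions $G\to\Z_2$ of degree at most $k$, modulo those of smaller degree, form the space $\wedge^kV$. On these quotients $\partial_\lambda$ induces the contraction $\iota_\lambda$. We filter $\cA\otimes\Z_2$ by the sum of the degrees of $x^n$ and $f$. The associated graded complex is the Koszul complex of $\Z_2[K]$ with respect to the linear forms $\theta_1,\dots,\theta_q$ given by the rows of $\Lambda$. So there is a spectral sequence
\begin{equation}\label{eqn:ss}
\Tor^{\Z_2[\theta_1,\dots,\theta_q]}(\Z_2[K],\Z_2)\Longrightarrow H(\cA\otimes\Z_2).
\end{equation}
Its edge map is the homomorphism $S\to H(\cA\otimes\Z_2)$ sending $x_i$ to $[x_i]$. Let $\beta\colon S\to H^{*+1}(\cA)$ be its composite with the integral Bockstein homomorphism. Since $\chi_\omega\equiv1\pmod2$, the edge map sends $\rho(a)$ to the reduction of $\varphi(a)$, and therefore
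\begin{equation}\label{eqn:beta}
\beta\rho(a)=[\tfrac12d\varphi(a)]=[\varphi(\delta a)]\qquad(a\in\cR).
\end{equation}

The following formula is the product formula of \cite[Theorem~2.13]{Fan}. We give a proof which uses only the non-singularity of $\Lambda$.

\begin{lemma}\label{lem:product}
For cocycles $a\in\cR_\omega$ and $b\in\cR_{\omega'}$, we have
\[
[\varphi(a)]\,[\varphi(b)]=[\varphi(a*b)]+\beta E(a,b)\quad\text{in }H(\cA).
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the algebra $\cA$ for a single vertex and $\Lambda=(1)$. It contains elements $x$ and $\chi$ with $\chi^2=1$, $\chi x=-x\chi$, $dx=2x^2$ and $d\chi=2x\chi$. Let $W\subseteq\Gamma$ be the subcomplex spanned by $\chi$ and $x\chi$. We define maps $\mu,\nu,h\colon W\otimes W\to\Z[x]$ by the table
\[
\begin{array}{c|cccc}
&\chi\otimes\chi&x\chi\otimes\chi&\chi\otimes x\chi&x\chi\otimes x\chi\\ \hline
\mu&1&x&-x&-x^2\\
\nu&1&0&0&0\\
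h&0&0&0&-x
\end{array}
\]
Then $\mu$ is the multiplication, $\nu$ is a cochain map, and $2(\mu-\nu)=dh+hd$.

In $\Gamma^{\otimes m}$, the monomials $x_\sigma\chi_\omega$ with $\sigma\subseteq\omega$ span the subcomplex $W_\omega=\bigotimes_{i\in\omega}W$. The multiplication $\boldsymbol\mu$ on $W_\omega\otimes W_{\omega'}$ is the tensor product of the multiplications in the $m$ coordinates, with the usual signs. Let $\boldsymbol\nu$ be obtained from it by using $\nu$ in all coordinates of $\omega\cap\omega'$. For $k\in\omega\cap\omega'$, let $h_k$ be obtained by using $\nu$ in the coordinates of $\omega\cap\omega'$ smaller than $k$, and $h$ in the coordinate $k$. For $\boldsymbol h=\sum_kh_k$, a telescoping sum gives
\[
2(\boldsymbol\mu-\boldsymbol\nu)=d\boldsymbol h+\boldsymbol hd.
\]

Each of these maps sends $x_\sigma\chi_\omega\otimes x_\tau\chi_{\omega'}$ to a combination of terms $x^n\chi_{\omega+\omega'}$ with $x^n$ of support $\sigma\cup\tau$. So they descend to maps $\varphi(\cR_\omega)\otimes\varphi(\cR_{\omega'})\to\cA$. On the cocycle $\varphi(a)\otimes\varphi(b)$, the value of $\boldsymbol\mu$ is $\varphi(a)\varphi(b)$ and that of $\boldsymbol\nu$ is $\varphi(a*b)$. The value of $\boldsymbol h$ reduces modulo $2$ to the polynomial defining $E(a,b)$. The lemma follows on dividing the last identity by $2$.
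\end{proof}

\begin{theorem}\label{thm:CM}
Suppose that $r=c=0$. Then $\rho$ is surjective, and $\varphi$ induces a surjection $\ker\delta\to H(\cA)\cong H^*(M;\Z)$ with kernel $\delta(\ker\rho)$. Part \textup{(2)} of the Main Theorem holds.
\end{theorem}
\begin{proof}
By non-singularity, every subset of a face $\sigma$ equals $\omega\cap\sigma$ for some $\omega\in V$. Suppose that a monomial with support $\sigma$ is divisible by $x_i^2$. Choose $\omega$ with $\omega\cap\sigma=\{i\}$, and replace one factor $x_i$ by $\sum_{j\in\omega\setminus i}x_j$. This enlarges the support, so by induction $S$ is spanned by the square-free monomials $x_\sigma$. Each face lies in some $K_\omega$, and hence $\rho$ is surjective.

In particular $S$ is finite, so $\theta_1,\dots,\theta_q$ is a system of parameters of the Cohen--Macaulay ring $\Z_2[K]$. It is therefore a regular sequence, and \eqref{eqn:ss} shows that $S\to H(\cA\otimes\Z_2)$ is bijective. By \eqref{eqn:beta},
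\[
H(\cA)[2]=\beta(S)=\{[\varphi(\delta a)]\mid a\in\cR\}.
\]
Together with Lemma~\ref{lem:phi}, this shows that $\ker\delta\to H(\cA)$ is surjective.

Its kernel contains $\delta(\ker\rho)$ by \eqref{eqn:beta}. Conversely, let $b$ be in the kernel. By Lemma~\ref{lem:phi} we have $b=\delta a$ for some $a$, and then $\beta\rho(a)=0$. So $\rho(a)$ is the reduction of an integral class. By surjectivity, $\rho(a)=\rho(a')$ for a cocycle $a'$. Therefore $b=\delta(a-a')\in\delta(\ker\rho)$.

The product is given by Lemma~\ref{lem:product} and \eqref{eqn:beta}. The assertion about $\Phi$ is the case $r=c=0$ of Theorem~\ref{thm:comparison}.
\end{proof}

\begin{remark}
Fan works with $H(\cR,2\delta)=\ker\delta/2\im\delta$, whose quotient by the elements of order two is $\cH^*(\Z)$. He divides this group by the classes $[\delta a]$ for which $\rho(a)$ is the reduction of an integral class. By the proof above, his quotient is $\ker\delta/\delta(\ker\rho)$. Thus Lemma~\ref{lem:phi} and Theorem~\ref{thm:CM} give the conclusions of Theorems~2.6, 2.12 and~2.13 of \cite{Fan} for all Cohen--Macaulay complexes over $\Z_2$, which is his conjecture.
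\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Real toric spaces with large torsion}
We construct the spaces in part (3) of the Main Theorem as double mapping cylinders of quotients of a torus.

\begin{theorem}\label{thm:optimal}
For all integers $r,c\ge0$, there is a pair $(K,\Lambda)$ with invariants $r$ and $c$ such that every induced subcomplex of $K$ has torsion-free cohomology and $H^*(M;\Z)$ has an element of order $2^{r+c+1}$. If $c=0$, then $K$ can be chosen to be the boundary of a simplicial polytope, so that $M$ is a closed smooth manifold.
\end{theorem}
\begin{proof}
Put $s=r+c+1$ and $n=s+1$. Let $G$ have the basis $e_1,\dots,e_n$, $f_1,\dots,f_{r+1}$, so that $q=n+r+1$, and put $f_i=0$ for $i>r+1$. Let $O$ be the join of $n$ two-point complexes $\{a_i,b_i\}$, and assign the columns $e_i$ to $a_i$ and $e_i+f_i$ to $b_i$. These columns span $G$ and are non-singular over $O$. The associated real toric space $N$ is a product of $n$ circles. The element $e_i$ acts as a reflection of the $i$th circle, and $f_i$, for $i\le r+1$, as a half-turn of it.

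Let $H\subseteq G$ be the subgroup of rank $s$ with basis
\[
f_1,\dots,f_{r+1},\quad e_1+e_n,\dots,e_c+e_n,
\]
and put $g=e_n+f_1$. Then $H$ preserves the orientation of $N$, while $g$ reverses it and has no fixed point. Let $L$ be the disjoint union of a simplex $\Delta=\{w_1,\dots,w_s\}$ and a vertex $v$. Assign the above basis of $H$ to the $w_i$, and $g$ to $v$. Put $K_0=O\star L$, and call the resulting real toric space $M_0$. Every induced subcomplex of $O$ or $L$ is contractible or homotopy equivalent to a sphere, possibly the empty one. So the same holds for $K_0$.

We compute the invariants of $K_0$. For a facet $\sigma$ of $O$, the face $\sigma\cup\Delta$ has $q+c$ vertices and rank $q$. The columns of $\sigma\cup v$ are independent, because $g$ acts freely on $N$. So the first invariant is $c$. For the second, the faces with non-acyclic link are $\sigma$, $\sigma\cup v$ and $\sigma\cup\Delta$, where $\sigma$ is any face of $O$. The respective data are
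\[
\begin{array}{c|ccc}
\text{face}&\sigma&\sigma\cup v&\sigma\cup\Delta\\ \hline
p&n-|\sigma|+1&n-|\sigma|&n-|\sigma|\\
\text{rank}&|\sigma|&|\sigma|+1&\ge|\sigma|+r+1
\end{array}
\]
Hence the maximum of $q-\text{rank}-p$ is $r$.

The subcomplexes $O\star\Delta$ and $O\star v$ decompose $M_0$ into the spaces
\[
(N\times[-1,1]^s)/H\simeq N/H,\qquad(N\times[-1,1])/\langle g\rangle\simeq N/\langle g\rangle.
\]
They meet in $N$, and the inclusions of $N$ correspond to the quotient maps. The manifold $N/\langle g\rangle$ is non-orientable, so $H_n(N/\langle g\rangle)=0$. The group $H$ permutes the $n$-cells of $N$ freely and preserves the orientation. So $[N]$ maps to $2^s$ times a nonzero element of the free abelian group $H_n(N/H)$. By the Mayer--Vietoris sequence, this element has order exactly $2^s$ in $H_n(M_0)$. Therefore $H^{n+1}(M_0;\Z)$ has an element of order $2^s$.

It remains to treat the last assertion, so let $c=0$. If $r=0$, then $K_0$ is itself the boundary of a cross-polytope. Suppose that $s=r+1\ge2$. Let $O'$ be the join of the two-point complexes $\{w_i,w_i'\}$, $1\le i\le s$. Let $L'$ be its stellar subdivision at the facet $\tau=\{w_1',\dots,w_s'\}$, with new vertex $v$. Then $K=O\star L'$ is a polytopal sphere of dimension $n+s-1$, and deleting the vertices of $\tau$ leaves $K_0$.

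Replace $G$ by $G\oplus(\Z_2^s/\langle(1,\dots,1)\rangle)$, and assign the images of the standard basis of $\Z_2^s$ to the $w_i'$. Each face of $K$ is the union of a face of $K_0$ and a proper subset of $\tau$. So the new matrix is non-singular. Its rank is $n+2r+1$, and $\depth\Z_2[K]=n+r+1$, so the invariant $r$ is unchanged. The matrix is block diagonal. Hence the coordinate projection $\RZ_K\to\RZ_{K_0}$ and its section $y\mapsto(y,1,\dots,1)$ descend to the quotients. Thus $M_0$ is a retract of $M$, and $H^{n+1}(M;\Z)$ has an element of order $2^s$.

Finally, let $J$ be a set of vertices of $L'$. If $\tau\not\subseteq J$, then $L'_J$ is $O'_{J\setminus v}$, possibly with a cone attached along a simplex or with an isolated point added. If $\tau\subseteq J$, then $O'_{J\setminus v}$ is a sphere or a ball of dimension $s-1$, and $L'_J$ is obtained from it by subdividing or removing the facet $\tau$. In each case the cohomology is torsion-free, and the same follows for the induced subcomplexes of $K$.
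\end{proof}

\begin{proof}[Proof of Main Theorem]
Parts (1) and (2) are Theorems~\ref{thm:comparison} and~\ref{thm:CM}. For the spaces of Theorem~\ref{thm:optimal}, the group $\oH^*(M;\Z)$ has an element of order $2^{r+c}$, and every homomorphism to $\cH^*(\Z)$ kills it. So no pair of homomorphisms can satisfy $\Phi\Psi=2^e$ with $e<r+c$. This proves (3).
\end{proof}

\subsection{Local coefficients}\label{subsec:local}
Let $\Lambda$ be non-singular. For $J\subseteq[m]$, the character $\chi_J(g)=(-1)^{|J\cap g|}$ of $\Z_2^m$ restricts to $\ker\Lambda$, and so defines a local system $\Z_J$ of rank one on $M$.

\begin{proposition}
For each $J\subseteq[m]$, the construction of $\Phi$ gives a homomorphism
\[
\Phi_J\colon\bigoplus_{\omega\in J+\row\Lambda}\tH^{*-1}(K_\omega;\Z)\to H^*(M;\Z_J)/H^*(M;\Z_J)[2]
\]
whose kernel and cokernel are killed by $2^r$. All the maps $\Phi_J$ are bijective if and only if $K$ is Cohen--Macaulay over $\Z_2$ and $q=\dim K+1$.
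\end{proposition}
\begin{proof}
Regard functions on $G$ as functions on $\Z_2^m$. For each face $\sigma$, choose $\omega\in J+V$ disjoint from $\sigma$, and multiply the groups $\Fun(G/G_\sigma)$, $\Z[V_\sigma]$ and $L_k(\sigma)$ by $\chi_\omega$. The resulting systems do not depend on these choices. The first gives the cellular cochain complex $\cC_J$ of $M$ with coefficients in $\Z_J$, and the second gives
\[
\cK_J=\bigoplus_{\omega\in J+V}C^*(Q,Q_\omega)\otimes\chi_\omega.
\]
Two choices of $\chi_\omega$ differ by a factor $1-2s_{\omega'}$ with $\omega'\in V_\sigma$, and this factor acts trivially on $\gr_k(\sigma)$. So the graded systems are still the $\wedge^k$. The additive part of Theorem~\ref{thm:comparison} now holds with the same proof. This gives the first assertion and the ``if'' part.

Suppose that $r\ge1$. By Hochster's formula for Betti numbers and the Auslander--Buchsbaum formula \cite[Chapters I and~II]{Stanley}, there are $J$ and $p$ with
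\[
\tH^{p-1}(K_J;\Z_2)\ne0,\qquad|J|-p=m-\depth\Z_2[K].
\]
Choose $a\in C^p(Q,Q_J)$ whose reduction modulo $2$ is a cocycle with nonzero class. The space $U=\{\omega\in V\mid\omega\subseteq J\}$ has dimension at least $q-(m-|J|)=p+r$. Hence the function $\sum_{\omega\in U}\chi_\omega$ is divisible by $2^{p+1}$. Since $J+\omega\subseteq J$ for $\omega\in U$, the cochain
\[
b=\sum_{\omega\in U}a\otimes\chi_{J+\omega}
\]
satisfies $b\in\cK_J\cap2^{p+1}\cC_J$ and $db\in2\cK_J\cap2^{p+2}\cC_J$. So $b$ is a cocycle modulo $2$ of $\eta\cC_J\cap\cK_J$, and $b\in2\eta\cC_J$. Its class in $H(\cK_J\otimes\Z_2)$ is nonzero, as the summand of $\chi_J$ shows. Therefore the inclusion $\eta\cC_J\cap\cK_J\subseteq\eta\cC_J$ is not a quasi-isomorphism, and $\Phi_J$ is not bijective.
\end{proof}

\subsection{Cohomology with $\Z_2$-coefficients}\label{subsec:mod2}
For non-singular $\Lambda$ and $r>0$, one might hope to compute at least $H^*(M;\Z_2)$ from the associated graded complex. Indeed, it is stated in \cite[\S3.2]{Franz} that the two sides of \eqref{eqn:ss} are additively isomorphic. The argument there identifies $\cA\otimes\Z_2$ with the Koszul complex. However, by \eqref{eqn:mod2} the differential of $s_\omega s_{\omega'}$ contains the additional term $\sum_{i\in\omega\cap\omega'}x_i$. The next example shows that such terms cannot always be removed. Theorem~\ref{thm:Franz} is not affected.

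\begin{proposition}
There are a graph $K$ and a non-singular matrix $\Lambda$ of rank $5$ such that
\[
\dim H^*(M;\Z_2)<\dim\Tor^{\Z_2[\theta_1,\dots,\theta_5]}(\Z_2[K],\Z_2).
\]
\end{proposition}
\begin{proof}
Let $G=\Z_2^5$ have the basis $e_1,\dots,e_5$, and let $y_1,\dots,y_5$ be the dual basis of $V=G^*$. The vertices of $K$ are the pairs $(\lambda,B)$ with $0\ne\lambda\in G$, $B\in\wedge^2V$ and $\iota_\lambda B=0$. The column of $(\lambda,B)$ is $\lambda$. We join $(\lambda,B)$ and $(\mu,B')$ by an edge if $\lambda\ne\mu$ and $\iota_\mu B=\iota_\lambda B'$. Then $\Lambda$ is non-singular, and $\sum x_{(\lambda,B)}\otimes B$ is a Koszul cycle.

The torsion product is finite-dimensional because $S$ is. If the two dimensions were equal, then \eqref{eqn:ss} would degenerate, and our cycle would be the leading term of a cocycle. By \eqref{eqn:mod2}, there would be functions $f_{\lambda,B}\colon G\to\Z_2$ of degree at most $2$, with quadratic part $B$, such that
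\[
\partial_\lambda f_{\lambda,B}=0\ \text{ at each vertex},\qquad\partial_\mu f_{\lambda,B}=\partial_\lambda f_{\mu,B'}\ \text{ on each edge}.
\]
We derive a contradiction in three steps.

\emph{Step 1.} Let $T\in\wedge^3V$. The vertices $(\lambda,\iota_\lambda T)$ are pairwise adjacent. So the five functions $f_{e_i,\iota_{e_i}T}$ form a $1$-cocycle on the $5$-cube, and there is a function $F_T$ with $\partial_{e_i}F_T=f_{e_i,\iota_{e_i}T}$ for all $i$. It has degree at most $3$ and cubic part $T$. For any $\lambda\ne0$, the function $\partial_\lambda F_T+f_{\lambda,\iota_\lambda T}$ is killed by every $\partial_{e_i}$, so it is constant. Consequently,
\begin{equation}\label{eqn:constant}
\partial_\lambda(F_{T+X}+F_T)\text{ is constant whenever }\iota_\lambda X=0.
\end{equation}

\emph{Step 2.} We claim that $T\mapsto F_T+F_0$ is linear modulo affine functions. For a function $F$, the vectors $\lambda$ with $\partial_\lambda F$ constant form a subspace. If it contains a hyperplane, then $F$ is affine, because after adding a linear function it is invariant under that hyperplane.

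Identify $\wedge^2G$ with $\wedge^3V$ by contraction with $y_1\wedge\dots\wedge y_5$. Let $X=g_1\wedge g_2$ and $X'=g_3\wedge g_4$, where $g_1,\dots,g_4\in G$ are independent. By \eqref{eqn:constant}, the function
\[
F_{T+X+X'}+F_{T+X}+F_{T+X'}+F_T
\]
has constant derivatives along $g_1,\dots,g_4$, so it is affine. For fixed $X$, these elements $X'$ span $\wedge^2G$. Indeed, for a basis $g_1,\dots,g_5$ they include $g_a\wedge g_b$ and $(g_a+g_i)\wedge g_b$ for $i\le2$ and distinct $a,b\ge3$, as well as $(g_3+g_1)\wedge(g_4+g_2)$. Thus, modulo affine functions, $F_{T+X}+F_T$ is independent of $T$ for each decomposable $X$. The claim follows.

\emph{Step 3.} Modulo affine functions we can now write $F_T+F_0=P_T+D_T$. Here $P_T$ is the square-free cubic form with the same coefficients as $T$, and $D_T$ is a square-free quadratic form depending linearly on $T$. For $\lambda=l_1e_1+l_2e_2+l_3e_3$, take $T=\iota_\lambda(y_1\wedge y_2\wedge y_3\wedge y_4)$, so that
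\[
P_T=(l_1y_2y_3+l_2y_1y_3+l_3y_1y_2)\,y_4.
\]
Since $\iota_\lambda T=0$, we get $\partial_\lambda\partial_{e_4}(P_T+D_T)=0$ from \eqref{eqn:constant}. The value of $\partial_\lambda\partial_{e_4}P_T$ at the origin is $3l_1l_2l_3=l_1l_2l_3$. The constant $\partial_\lambda\partial_{e_4}D_T$ is bilinear in $\lambda$ and $T$, so it has degree at most $2$ in $(l_1,l_2,l_3)$. But $l_1l_2l_3$ is not a function of degree at most $2$ on $\Z_2^3$.
\end{proof}

The first case not covered by an exact formula is $c=0$ and $r=1$. It includes the orientation covers of non-orientable small covers.

\begin{question}
Is there a presentation of $H^*(M;\Z)$ like that in part (2) of the Main Theorem when $K$ is a sphere, $\Lambda$ is non-singular and $q=\dim K+2$?
\end{question}

\end{document}
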